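\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Largest Eigenvalue with Given Degrees]{On the Largest Eigenvalue of Random Graphs with Given Degrees: Gaussian Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for the largest adjacency eigenvalue of a uniformly random simple graph with prescribed degrees. The average degree may lie anywhere between a large constant and a small multiple of the number of vertices. When it is unbounded and sublinear, we compute the variance of the limit law and show that the fluctuations are those of the assortativity coefficient.
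\end{abstract}

\maketitle

\section{Introduction}

Let $\dd=(d_1,\ldots,d_n)$ be a graphical sequence of positive integers, depending on $n$. Let $G$ be uniformly distributed over the simple graphs on $\{1,\ldots,n\}$ with these degrees. We write $A$ for its adjacency matrix and $\lambda$ for the largest eigenvalue of $A$. Put
\begin{equation*}
m=\sum_i d_i,\quad d=\frac mn,\quad \Delta=\max_i d_i,\quad
\mu=\frac1m\sum_i d_i^2,\quad v=\frac1m\sum_i d_i(d_i-\mu)^2 .
\end{equation*}
Thus $\mu$ and $v$ are the mean and the variance of the degree at the end of a random edge, and $d\le\mu\le\Delta$. We assume that, for a fixed $K\ge1$,
\begin{equation}\label{assume}
\Delta\le Kd,\qquad 0<\max_i|d_i-\mu|\le K\sqrt v .
\end{equation}
The second condition excludes regular graphs, for which $\lambda$ is not random, and says that the vector
\[ f=(\dd-\mu\one)/\sqrt v \]
is delocalized. It allows nearly regular sequences, such as one with half of the degrees equal to $k$ and half equal to $k+1$. Note that $\sum_i d_if_i=0$ and $\sum_i d_if_i^2=m$.

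For graphs with independent edges the law of $\lambda$ is well understood. F\"uredi and Koml\'os \cite{FK} proved that it is asymptotically normal for dense Erd\H{o}s--R\'enyi graphs. Sparse and inhomogeneous graphs were treated in \cite{EKYY} and \cite{CCH}. In the Chung--Lu model \cite{CLV}, the edge $ij$ is present with probability $d_id_j/m$, so that the degrees are prescribed only on average. For this model, with comparable degrees lying between a power of $\log n$ and $\sqrt n$, Dionigi, Garlaschelli, Hazra, den Hollander, and Mandjes \cite{DGHHM} proved a central limit theorem with variance
\begin{equation}\label{CL}
\frac{2(\mu^2+v)^2}{m\mu^2}.
\end{equation}

Much less is known when the degrees are prescribed exactly. The comparison of $\lambda$ in the two models has been proposed as a test for the breaking of ensemble equivalence (\cite{DGHM}, \cite{HM}). In \cite{DGHH}, Dionigi, Garlaschelli, Hazra, and den Hollander computed the expectation of $\lambda$ and proved a law of large numbers for $1\ll d\ll\sqrt n$. To our knowledge, the limiting distribution has not been found in any range of $d$. Central limit theorems are available for local statistics of sparse configuration models (\cite{BR}, \cite{J1}) and for subgraph counts in dense regular graphs \cite{SS}. However, $\lambda$ is not a local statistic, and for large $d$ the configuration model is simple with too small a probability for limit laws to be transferred from it.

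Our main result covers bounded, intermediate, and linear degrees. Set
\begin{equation*}
\theta=d^{-1/13}+\frac dn,\qquad r=\frac1m f^TAf .
\end{equation*}
The number $r$ is the assortativity coefficient of $G$ \cite{N}, that is, the correlation between the degrees at the two ends of a random edge.

\begin{theorem}\label{main}
For every $K$ there are $\theta_0>0$ and $C$ with the following property. Assume \eqref{assume} and $\theta\le\theta_0$. Then there are numbers $s_n$ such that $(\lambda-\E\lambda)/s_n$ converges in distribution to $N(0,1)$ as $n\to\infty$, and
\[ \Big|\,s_n\cdot\frac{\mu\sqrt m}{\sqrt2\,v}-1\Big|\le C\theta . \]
If $d\to\infty$ and $d/n\to0$, then
\begin{equation}\label{mainlimit}
\frac{\mu\sqrt m}{v}\,(\lambda-\E\lambda)\to N(0,2)
\end{equation}
in distribution, and the left side of \eqref{mainlimit} differs from $\sqrt m\,(r-\E r)$ by a quantity that tends to zero in probability.
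\end{theorem}

The proof of Theorem \ref{main} is completed in Section \ref{sec:main}.

\begin{remark}
The variance $2v^2/(m\mu^2)$ is \eqref{CL} multiplied by $v^2/(\mu^2+v)^2$. So the two ensembles have different fluctuations, and for nearly regular sequences even the orders of magnitude differ.
\end{remark}

\begin{remark}
The condition $\theta\le\theta_0$ holds for $d_0\le d\le c_0n$, where $d_0$ and $c_0>0$ depend only on $K$. We do not treat smaller or larger $d$, and the exponent $1/13$ is not optimized.
\end{remark}

From now on we assume \eqref{assume}, $\theta\le\theta_0$, and that $n$ is large. Constants $C,c$, and those implied by $O(\cdot)$, depend only on $K$ unless a subscript says otherwise. The number $\theta_0$ is chosen last. We write $\V$ for the variance and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. A sequence $X_n$ of centered random variables with bounded variances is called \emph{asymptotically Gaussian} if $\E e^{isX_n}-\exp(-s^2\V X_n/2)\to0$ for every real $s$.

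The proof has three steps. In the first, we regard $\lambda$ as the outlier of a rank one deformation and express it through a quadratic form of the resolvent. This reduction, followed by a central limit theorem for the form in a delocalized vector, is the scheme used for deformed Wigner matrices in \cite{RS}. Define
\begin{equation*}
\Pi=\frac1m\dd\dd^T,\qquad W=A-\Pi,\qquad P_k=\frac{f^TW^kf}{m\mu^{k-1}}\quad(k\ge1).
\end{equation*}
Then $W\one=0$ and $P_1=r$. The rows of $W$ have $\ell^1$ norm at most $2\Delta$, and
\begin{equation}\label{Pbound}
|P_k|\le K^3(\|W\|/d)^k .
\end{equation}

\begin{proposition}\label{linear}
Let $p_k$ be real numbers with $|p_k|\le(C\theta)^k$. There are numbers $y_0,c_1,c_2,\ldots$, depending only on $\dd$ and $(p_k)$, with $|y_0|\le1$, $c_1=1+O(\theta)$, and $|c_k|\le2^k$, such that
\[
\frac\mu v(\lambda-\mu)=y_0+\sum_{k\ge1}c_k(P_k-p_k)+O\Big(\Big(\sum_{k\ge1}2^k|P_k-p_k|\Big)^2\Big)
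\]
whenever $\|W\|\le C\theta d$.
\end{proposition}

The second step describes the joint fluctuations of the forms $P_k$.

\begin{theorem}\label{forms}
On an extension of the probability space there are an event $\Omega$, centered random variables $Z_k$, and numbers $p_k$ with $|p_k|\le(C\theta)^k$, such that the following holds.
\begin{enumerate}[(a)]
\item $\P(\Omega^c)=o(d^{-1}m^{-1/2})$. On $\Omega$ we have $\|W\|\le C\theta d$ and
\[ \sum_{k\ge1}2^k|P_k-p_k-Z_k|\le n^{-1/4}m^{-1/2}. \]
\item $m\V Z_1=2+O(\theta)$ and $\sum_{k\ge2}4^k\|Z_k\|_2\le C\theta m^{-1/2}$.
\item For fixed $k$, every linear combination of $\sqrt mZ_1,\ldots,\sqrt mZ_k$ with bounded deterministic coefficients is asymptotically Gaussian.
\end{enumerate}
\end{theorem}

For $d\le n^{1/100}$ we prove this by a martingale argument in the configuration model. For larger $d$ we need a third step, which is a general result on weighted subgraph counts.

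Let $H$ be a simple graph with $|H|$ vertices, $k$ edges, and $c(H)$ components, and put
\[ N_H=(n/\Delta)^{c(H)}\Delta^{|H|}. \]
A \emph{density of order $k$} is a polynomial
\begin{equation}\label{density}
t=\frac1{N_H}\sum_\varphi w(\varphi)\prod_{e\in E(H)}A_{\varphi(e)},
\end{equation}
where $\varphi$ runs over the injections $V(H)\to\{1,\ldots,n\}$ and $w$ is any deterministic function with $|w|\le1$. Embedding a spanning forest of $H$ shows that $|t|\le1$. Let $\cP_k$ be the convex hull of the densities of order at most $k$.

\begin{theorem}\label{densities}
Suppose that $d\ge n^{1/100}$. Fix $k$, and let $F=F_n\in\cP_k$. Then
\begin{enumerate}[(a)]
\item $\P(|F-\E F|\ge x)\le4\exp(-mx^2/C_k)$ for all $x\ge0$, and so $\V F\le C_k/m$;
\item $\sqrt m\,(F-\E F)$ is asymptotically Gaussian.
\end{enumerate}
The constant $\theta_0$ required here does not depend on $k$.
\end{theorem}

In Section \ref{sec:dens} we prove Theorem \ref{densities} by solving the Poisson equation for the switching chain within the class of densities. Theorem \ref{forms} is proved in Section \ref{sec:forms}. Section \ref{sec:main} contains the proofs of Proposition \ref{linear} and Theorem \ref{main}. The Appendix gives a bound on $\|W\|$ and a coupling of $G$ with the configuration model.

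\section{Fluctuations of subgraph densities}\label{sec:dens}

For an ordered quadruple $q=(x,y,x',y')$ of distinct vertices, let
\[ \chi_q=A_{xy}A_{x'y'}(1-A_{xx'})(1-A_{yy'}). \]
If $\chi_q=1$, the \emph{switching} at $q$ removes the edges $xy,x'y'$ and creates the edges $xx',yy'$. We also use $q$ to denote the $4$-cycle formed by these four edges. Let $\nabla_qF$ be the change of a function $F$ under the switching, and define
\[
\cL F=\frac1{4m}\sum_q\chi_q\nabla_qF,\qquad
\Gamma(F,F')=\frac1{8m}\sum_q\chi_q\,\nabla_qF\,\nabla_qF' .
\]
The switching at $(x,x',y,y')$ undoes the one at $q$. Hence $\cL$ is reversible for the law of $G$, and
\begin{equation}\label{parts}
\E\,\cL F=0,\qquad \E[(-\cL F)F']=\E\,\Gamma(F,F').
\end{equation}
Generators of this type were used for regular graphs in \cite{BHKY}.

At most $N_H/(n\Delta)$ embeddings of $H$ send a given oriented edge of $H$ to a given oriented edge of $G$. Therefore, for a density $t$ of order $k$ and $\chi_q=1$,
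\begin{equation}\label{lip}
|\nabla_qt|\le 8k/m .
\end{equation}
Also $\sum_q\chi_q\le m^2$.

We record two consequences of the normalization in \eqref{density}. First, an isolated vertex of $H$ can be summed out, which leaves a density for the smaller graph. We may thus assume $|H|\le2k$. Second, identifying vertices decreases $|H|$ and does not increase $c(H)$. Since $A_{ii}=0$ and $A_{ij}^2=A_{ij}$, it follows that
\begin{equation}\label{noninj}
\frac1{N_H}\sum_{\varphi\text{ not injective}}w(\varphi)\prod_{e\in E(H)}A_{\varphi(e)}\in\frac{C_H}{d}\,\cP_k .
\end{equation}

We compare $\cL$ with the following operator on multilinear polynomials:
\[ \cL_0=\sum_{i<j}(\Pi_{ij}-A_{ij})\frac{\partial}{\partial A_{ij}} . \]

\begin{lemma}\label{generator}
For every density $t$ of order $k\ge1$,
\[
\cL_0t+kt\in kK\,\cP_{k-1},\qquad
\cL t-\cL_0t\in C\Big(\frac{kd}n+\frac{k^3}d\Big)\cP_{k+3}.
\]
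\end{lemma}

\begin{proof}
The polynomial $\cL_0t+kt$ is a sum of $k$ terms. In each, one factor $A_{ij}$ is replaced by $\Pi_{ij}\le\Delta^2/m$. Deleting an edge multiplies $N_H$ by at most $n/\Delta$, and $n\Delta/m\le K$. This gives the first claim.

For a set $S$ of pairs write $A_S=\prod_{e\in S}A_e$. If $S\cap q$ is nonempty and consists of created edges, then $\chi_q\nabla_qA_S=\chi_qA_{S\setminus q}$. If it is nonempty and consists of removed edges, then $\chi_q\nabla_qA_S=-\chi_qA_{S\setminus q}$. In all other cases $\chi_q\nabla_qA_S=0$.

Apply this with $S=\varphi(E(H))$. Group the pairs $(\varphi,q)$ by their \emph{pattern}, which records which vertices of $H$ are sent to which positions of $q$, and expand $\chi_q$ into four monomials. Each pattern and monomial contributes
\[ \frac{N_{H'}}{4mN_H}\,t' \]
to $\cL t$, where $t'$ is a density for a graph $H'$ with at most $k+3$ edges. The graph $H'$ is obtained from $H\cup q$ by deleting none, one, or both of $xx'$ and $yy'$. Since $q$ shares an edge with $H$, we have $c(H\cup q)\le c(H)$. Thus $c(H')\le c(H)+1$, and $c(H')\le c(H)$ unless both edges are deleted. There are three cases.

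(i) The cycle $q$ has at most one vertex outside $H$. There are $O(k^3)$ such patterns, and $N_{H'}/(mN_H)\le n/m=1/d$.

(ii) The cycle has two vertices outside $H$, and at most one edge is deleted. There are $8k$ patterns, and $N_{H'}/(mN_H)\le\Delta^2/m\le K^2d/n$.

(iii) The cycle has two vertices outside $H$, and the monomial is $A_{xy}A_{x'y'}$. For fixed $\varphi$, each edge $ij\in S$ is removed in four patterns and created in four. Apart from the factor $w(\varphi)/N_H$, their sum is
\begin{equation}\label{mainterm}
-\frac{A_S}m\sum_{a,b}A_{ab}+\frac{A_{S\setminus ij}}m\sum_{a,b}A_{ia}A_{jb},
\end{equation}
where $a,b$ are distinct and outside the image of $\varphi$. Without this restriction, \eqref{mainterm} equals $(\Pi_{ij}-A_{ij})A_{S\setminus ij}$, because the degrees are fixed. Summing over $ij$ and $\varphi$ then gives $\cL_0t$. The terms added by dropping the restriction fall into $O(k^3)$ groups. Each corresponds to a graph with at most $|H|+1$ vertices, $c(H)+1$ components, and $k+1$ edges, so it is bounded as in (i).
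\end{proof}

\begin{lemma}\label{poisson}
Let $d\ge n^{1/100}$, $R=4K$, and $F\in\cP_k$ with $k$ fixed. There is a linear combination $h=\sum_\alpha b_\alpha t_\alpha$ of densities $t_\alpha$ of orders $k_\alpha$ such that
\[
\sum_\alpha|b_\alpha|R^{k_\alpha}\le2R^k,\qquad |F-\E F+\cL h|\le C_kn^{-20}.
\]
\end{lemma}

\begin{proof}
Call $\sum_\alpha|b_\alpha|R^{k_\alpha}$ the cost of a linear combination. By Lemma \ref{generator}, a density of order $j\ge1$ can be written as $t=-\cL(t/j)+F'$, where $F'$ has cost at most
\[ KR^{j-1}+C\Big(\frac dn+\frac{j^2}d\Big)R^{j+3}. \]
This is at most $R^j/2$ for all $j\le\log^2n$, provided $\theta_0$ is small and $n$ is large.

Apply this identity to each term of $F$, set the constants aside, and repeat with the remainder. Each round halves the cost and raises the order by at most three. After $\lceil40\log n\rceil$ rounds we have $F=\mathrm{const}-\cL h+F''$, where $h$ has cost at most $2R^k$ and $|F''|\le R^kn^{-20}$. Taking expectations identifies the constant.
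\end{proof}

\begin{proof}[Proof of Theorem \ref{densities}]
Take $h$ from Lemma \ref{poisson}. It is enough to prove both claims for $X=-\cL h$ in place of $F-\E F$, with $2$ in place of $4$ in (a). By \eqref{lip}, both $|\nabla_qh|$ and $|\nabla_qX|$ are at most $C_k/m$.

For (a) we use Chatterjee's form of Stein's method \cite{Ch}. By \eqref{parts}, the inequality $|e^a-e^b|\le\frac12|a-b|(e^a+e^b)$, and reversibility,
\[ |\E Xe^{sX}|=|\E\,\Gamma(h,e^{sX})|\le\frac{C_k|s|}m\,\E e^{sX}. \]
Integration gives $\E e^{sX}\le\exp(C_ks^2/m)$, and (a) follows.

For (b), we first show that
\begin{equation}\label{gammaconc}
\E\,|m\Gamma(h,X)-m\V X|\to0 .
\end{equation}
Let $t,t'$ be densities for graphs $H,H'$ with $j$ and $j'$ edges. Expand $m\Gamma(t,t')$ by patterns, as in Lemma \ref{generator}, now recording all coincidences among $\varphi$, $\varphi'$, and $q$. Each term is a density for a graph $H''$, multiplied by $N_{H''}/(8N_HN_{H'})$. The cycle $q$ shares an edge with each of $H$ and $H'$. So their union has at most $|H|+|H'|$ vertices and at most $c(H)+c(H')-1$ components. Deleting $xx'$ and $yy'$ adds at most one component. Hence $N_{H''}\le N_HN_{H'}$, and
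\[ m\Gamma(t,t')\in C_{j,j'}\,\cP_{j+j'+2}. \]
By (a), for each fixed $J$ the terms of $h$ with $k_\alpha\le J$ contribute to $m\Gamma(h,F)$ a variable whose variance tends to zero. By \eqref{lip}, the other terms contribute at most $C_kJR^{-J}$ in absolute value. Finally, $m\Gamma(h,X)-m\Gamma(h,F)\to0$ uniformly, and $\E\,\Gamma(h,X)=\V X$. Letting $J\to\infty$ proves \eqref{gammaconc}.

Let $\phi(s)=\E e^{is\sqrt mX}$. By \eqref{parts}, Taylor's formula, and \eqref{gammaconc},
\[
\phi'(s)=-s\,\E\big[m\Gamma(h,X)e^{is\sqrt mX}\big]+O_k(s^2m^{-1/2})
=-s\,m\V X\,\phi(s)+o(1),
\]
uniformly for bounded $s$. Integrating this equation proves (b).
\end{proof}

\section{Fluctuations of quadratic forms}\label{sec:forms}

In this section we prove Theorem \ref{forms}. We start with two deterministic estimates. They also hold for multigraphs with degrees $\dd$, where a loop contributes $2$ to the diagonal of the adjacency matrix.

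Let $A,A'$ be two such matrices, and let $W'=A'-\Pi$. Then
\[
P_k(A')-P_k(A)=\frac1{m\mu^{k-1}}\sum_{a+b=k-1}(W^af)^T(A'-A)(W'^{\,b}f).
\]
The entries of $W^af$ are at most $K(2\Delta)^a$ in absolute value. Therefore
\begin{equation}\label{crude}
|P_k(A')-P_k(A)|\le\frac{C^k}m\sum_{i,j}|A'_{ij}-A_{ij}| .
\end{equation}
Now suppose that $A'$ arises from $A$ by rewiring two edges with vertex set $U$. Using the entrywise bound only for the lower of the two powers, we get
\begin{equation}\label{fine}
|P_k(A')-P_k(A)|\le\frac{C^k}m\sum_{a=\lfloor k/2\rfloor}^{k-1}d^{-a}\sum_{i\in U}\big(|(W^af)_i|+|(W'^{\,a}f)_i|\big).
\end{equation}

\subsection{Large degrees}

Assume $d>n^{1/100}$. Put $\overline W=\E A-\Pi$ and $\widetilde W=A-\E A$. Lemma \ref{pairs} gives $\E A_{ij}\le(1+Cd/n)\Pi_{ij}$. Since the rows of $\overline W$ sum to zero,
\begin{equation}\label{meanW}
\E A_{ij}+|\overline W_{ij}|\le\frac{Cd}n,\qquad \sum_j|\overline W_{ij}|\le\frac{Cd^2}n .
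\end{equation}
For vertex sets $U,V$, the function $\one_U^TA\one_V/(n\Delta)$ is a density of order one. By Theorem \ref{densities}(a) and a union bound, with probability at least $1-e^{-n}$ we have $|\one_U^T\widetilde W\one_V|\le Cn\sqrt d$ for all $U,V$. Lemma \ref{norm} now gives an event $\Omega$, with $\P(\Omega^c)\le2n^{-10}$, on which
\begin{equation}\label{normlarge}
\|\widetilde W\|\le Cd^{12/13},\qquad \|W\|\le C\theta d .
\end{equation}

\begin{lemma}\label{variance}
We have $m\V P_1=2+O(\theta)$. For fixed $k\ge2$, $m\V P_k\le C_k\theta^2$.
\end{lemma}

\begin{proof}
Write $P_k$ as a sum over walks of length $k$, and let $P_k^\circ$ be the sum over self-avoiding walks. Expand $W=A-\Pi$. Each factor $\Pi_{ij}\le K\Delta/n$ deletes an edge of the path, which multiplies $N_H$ by $n/\Delta$. Thus $P_k^\circ\in C_k\cP_k$, and $P_k-P_k^\circ\in(C_k/d)\cP_k$ by \eqref{noninj}. Clearly $\cL_0P_k^\circ=-kP_k^\circ$. Lemma \ref{generator} then gives
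\[ \cL P_k=-kP_k+F_k,\qquad F_k\in C_k\theta\,\cP_{k+3}. \]
Taking the covariance with $P_k$ and using Theorem \ref{densities}(a), we obtain
\begin{equation}\label{vareq}
|k\V P_k-\E\,\Gamma(P_k,P_k)|\le C_k\theta m^{-1/2}(\V P_k)^{1/2}.
\end{equation}

Let $k\ge2$. Each vertex belongs to at most $4\Delta m$ quadruples with $\chi_q=1$, and $f^Tf\le K^2n$. So \eqref{fine}, reversibility, and \eqref{normlarge} give
\[ \E\,\Gamma(P_k,P_k)\le\frac{C_k}m\,\E(\|W\|/d)^2\le\frac{C_k\theta^2}m . \]
Together with \eqref{vareq}, this proves the second claim.

For $k=1$ we have $\nabla_qP_1=2(f_x-f_{y'})(f_{x'}-f_y)/m$, so
\[ m\Gamma(P_1,P_1)=\frac1{2m^2}\sum_q\chi_q(f_x-f_{y'})^2(f_{x'}-f_y)^2 . \]
Replacing $\chi_q$ by $A_{xy}A_{x'y'}$, and allowing equal indices, changes this by $O(\Delta^2/m)$. After expanding the squares, we may replace $A$ by $\Pi$ at a further cost of $O(\|W\|/d)$. The four indices are then independent, with law $d_i/m$. Under this law $f$ has mean zero and variance one, so the resulting value is $2$. The first claim follows from \eqref{normlarge} and \eqref{vareq}.
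\end{proof}

\begin{proof}[Proof of Theorem \ref{forms} for $d>n^{1/100}$]
Let $L=2600$. For $k\le2L+1$ put $\widetilde P_k=P_k$. For larger $k$, substitute $W=\overline W+\widetilde W$ in $P_k$, and let $\widetilde P_k$ be the sum of the terms with at most $L$ factors $\widetilde W$. By \eqref{meanW} and \eqref{normlarge}, on $\Omega$,
\begin{equation}\label{trunc}
\sum_k2^k|P_k-\widetilde P_k|\le C\sum_{j>L}\sum_{k\ge j}\binom kj\big(Cn^{-1/1300}\big)^j\Big(\frac{Cd}n\Big)^{k-j}\le Cn^{-2}.
\end{equation}

Next substitute $\widetilde W=A-\E A$. For $k>2L+1$, this writes $\widetilde P_k$ as a sum of at most $3^k$ terms
\[ \pm\frac{f^TB_0AB_1\cdots AB_jf}{m\mu^{k-1}},\qquad j\le L . \]
Each $B_i$ is a possibly empty product of copies of $\E A$ and $\overline W$, and $\overline W$ occurs at least $k-L$ times in all. By \eqref{meanW}, a product of $a\ge1$ such factors, $b$ of which equal $\overline W$, has entries bounded by $n^{-1}(Cd)^a(d/n)^{b-1}$. So each term is a weighted count of a union of paths with $j$ edges, and \eqref{noninj} shows that
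\begin{equation}\label{tailclass}
\widetilde P_k\in C^k(d/n)^{k-2L-1}\,\cP_L\qquad(k>2L+1).
\end{equation}

Set $Z_k=\widetilde P_k-\E\widetilde P_k$ and $p_k=\E[P_k\one_\Omega]$. The bound on $p_k$ follows from \eqref{Pbound}. By \eqref{trunc} and \eqref{tailclass}, $\sum_k2^k|p_k-\E\widetilde P_k|\le Cn^{-2}$. Since $m\le n^2$, this and \eqref{trunc} prove (a). Part (b) follows from Lemma \ref{variance} for $k\le2L+1$, and from \eqref{tailclass} and Theorem \ref{densities}(a) for the remaining $k$. Part (c) is Theorem \ref{densities}(b).
\end{proof}

\subsection{Small degrees}

Attach $d_i$ points to the vertex $i$. A \emph{pairing} is a perfect matching of these $m$ points, and it defines a multigraph with degrees $\dd$. Let $M^*$ be a uniform pairing, $A^*$ its adjacency matrix, and $W^*=A^*-\Pi$. Permutations of the points act on pairings.

Reveal the pairs of $M^*$ in a uniformly random order, and let $S_t$ be the set of the first $t$ of them. Let $F$ be a function of the pairing. For distinct points $a,b$ not covered by $S$, let $\tau'$ exchange $b$ with the partner of $a$. If $M^*$ is uniform among the pairings containing $S$, then $\tau'M^*$ is uniform among those containing $S$ and $\{a,b\}$. So when $\{a,b\}$ is revealed after $S$, the Doob martingale of $F$ has the increment
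\begin{equation}\label{increment}
D(S,a,b)=\E\big[F(\tau'M^*)-F(M^*)\,\big|\,S\subset M^*\big].
\end{equation}
By Jensen's inequality and the symmetry among the pairs,
\begin{equation}\label{poincare}
\V F\le\frac m2\,\E\big(F(\tau M^*)-F(M^*)\big)^2,
\end{equation}
where $\tau$ exchanges two uniformly chosen points from different pairs of $M^*$.

The next lemma is close to the results of \cite{BR} and \cite{J1}. We include a short proof.

\begin{lemma}\label{martingale}
Fix $L$, and let $F=F_n$ satisfy the following for every pairing $M$ and every transposition $\tau$.
\begin{enumerate}[(i)]
\item $|F(\tau M)-F(M)|\le L/m$.
\item There is a set $B(M,\tau)$ of at most $L$ points such that
\[ |F(\tau\tau'M)-F(\tau M)-F(\tau'M)+F(M)|\le L/m^2 \]
for every transposition $\tau'$ that moves no point of $B(M,\tau)$.
\end{enumerate}
Then $\sqrt m\,(F(M^*)-\E F(M^*))$ is asymptotically Gaussian.
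\end{lemma}

\begin{proof}
The increments \eqref{increment} are bounded by $L/m$. Let $V(S)$ be the average of $D(S,a,b)^2$ over $a,b$, and put $Q=m\sum_{t<m/2}V(S_t)$. Then $\E Q=m\V F$ is bounded. By the martingale central limit theorem (\cite{Bill}, Theorem 35.12), applied along subsequences, it suffices to show that $\V Q\to0$.

For a transposition $\tau$, the difference $D(\tau S,\tau a,\tau b)-D(S,a,b)$ is the conditional expectation of the second difference in (ii). Given $M^*\supset S$, each of the two points exchanged by $\tau'$ is uniform among the $m-2|S|$ uncovered points. Hence
\[ |V(\tau S)-V(S)|\le\frac{C_L}{m^2(m-2|S|)} . \]
Regard $Q$ as a function of a uniform ordering of the points, in which consecutive points are paired. A transposition changes $Q$ by at most $C_L(\log m)/m$. Revealing the ordering one point at a time gives $\V Q\le C_L(\log m)^2/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms} for $d\le n^{1/100}$]
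A direct computation gives $\sum_{i,j}|\E A^*_{ij}-\Pi_{ij}|\le C$. By \eqref{increment}, Azuma's inequality, and a union bound, with probability at least $1-e^{-n}$ we have $|\one_U^TW^*\one_V|\le Cn\sqrt d$ for all $U,V$. By Lemma \ref{norm}, the event $\Omega^*=\{\|W^*\|\le C\theta d\}$ has probability at least $1-2n^{-10}$.

Couple $A$ and $A^*$ as in Lemma \ref{coupling}. When the coupling succeeds, the bound on $\one_U^TW^*\one_V$ passes to $W$, so Lemma \ref{norm} applies to $A$ as well. We obtain an event $\Omega$, with $\P(\Omega^c)\le2n^{-3/4}=o(d^{-1}m^{-1/2})$, on which
\begin{equation}\label{omega}
\|W\|\le C\theta d,\qquad \sum_{i,j}|A_{ij}-A^*_{ij}|\le8n^{1/10}.
\end{equation}
The pair $(M^*,\tau M^*)$ in \eqref{poincare} is exchangeable. Given $M^*$, each vertex is involved in the rewiring with probability at most $C/n$. Thus \eqref{fine} yields
\begin{equation}\label{varstar}
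\big(m\V P_k(A^*)\big)^{1/2}\le C^k\big(\theta^{\lfloor k/2\rfloor}+n^{-5}\big).
\end{equation}

Let $\ell=\lfloor\gamma\log n\rfloor$. Here $\gamma=\gamma(K)>0$ is so small that $(4C)^\ell\le n^{1/20}$, where $C$ exceeds $2K^4$ and the constants in \eqref{crude} and \eqref{varstar}. For $k\le\ell$ set
\[ Z_k=P_k(A^*)-\E P_k(A^*),\qquad p_k=\E[P_k(A^*)\one_{\Omega^*}], \]
and set $Z_k=p_k=0$ for $k>\ell$. By \eqref{Pbound}, \eqref{crude}, and \eqref{omega}, the sum in (a) is at most
\[ Cn^{1/20}\Big(\frac{n^{1/10}}m+n^{-10}\Big)+\sum_{k>\ell}(C\theta)^k \]
on $\Omega$. The last sum is at most $n^{-2}$ if $\theta_0$ is small. This proves (a).

The second claim of (b) follows from \eqref{varstar}. For the first, give each point the value of $f$ at its vertex. These values are bounded, have sum zero, and have sum of squares $m$. So for distinct uniform points $a,b,a',b'$,
\[ \E f_af_b=O(m^{-1}),\quad \E f_a^2f_b^2=1+O(m^{-1}),\quad \E f_af_bf_{a'}f_{b'}=O(m^{-2}). \]
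Since $P_1(A^*)=\frac2m\sum_{\{a,b\}\in M^*}f_af_b$, we get $m\V Z_1=2+O(m^{-1})$.

To prove (c), pass to a subsequence along which $d\to\infty$ or $d$ is bounded. In the first case $\theta\to0$, so by (b) only $Z_1$ matters. Lemma \ref{martingale} applies to $P_1$, with $B(M,\tau)$ consisting of the points moved by $\tau$ and their partners.

In the second case, $P_1,\ldots,P_k$ are polynomials with bounded coefficients in the bounded quantities $g^T(A^*)^jg'/m$, where $j\le k$ and $g,g'\in\{f,\dd\}$. A transposition changes each of these quantities by $O_{k,\Delta}(1/m)$. Their second differences vanish if the points of $\tau'$ are at distance more than $k+2$ from those of $\tau$ in the multigraph of $M$. Indeed, no walk of length at most $k$ then meets both rewirings. So Lemma \ref{martingale} applies to every bounded linear combination of $P_1,\ldots,P_k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

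\begin{proof}[Proof of Proposition \ref{linear}]
The only nonzero eigenvalue of $\Pi$ is $\mu$, so $|\lambda-\mu|\le\|W\|\le C\theta d$. In particular $\lambda>\|W\|$. The eigenvalue equation for $W+\Pi$, together with $W\one=0$, gives
\[
1=\frac1m\dd^T(\lambda-W)^{-1}\dd=\frac\mu\lambda+\frac vm\sum_{k\ge1}\frac{f^TW^kf}{\lambda^{k+1}} .
\]
Put $y=\mu(\lambda-\mu)/v$ and $\kappa=v/\mu^2$. Then $\kappa\le\Delta/\mu\le K$ and $\kappa y=O(\theta)$, and the equation becomes
\[ y=\sum_{k\ge1}P_k(1+\kappa y)^{-k}. \]
By \eqref{Pbound}, $y=O(\theta)$.

Let $\Psi(x)=\sum_kp_k(1+\kappa x)^{-k}$. On the interval $|x|\le1/(4K)$, the functions $\Psi$, $\Psi'$, and $\Psi''$ are $O(\theta)$. So $\Psi$ has a unique fixed point $y_0$ there, and $y_0=O(\theta)$. Subtracting the two equations,
\[ y-y_0=\Psi(y)-\Psi(y_0)+\sum_k(P_k-p_k)(1+\kappa y)^{-k}. \]
With $\Sigma=\sum_k2^k|P_k-p_k|$, this first gives $|y-y_0|\le2\Sigma$. Expanding at $y_0$ then gives
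\[ (1-\Psi'(y_0))(y-y_0)=\sum_k(P_k-p_k)(1+\kappa y_0)^{-k}+O(\Sigma^2). \]
The proposition follows with $c_k=(1+\kappa y_0)^{-k}/(1-\Psi'(y_0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Omega,p_k,Z_k$ from Theorem \ref{forms}, and $y_0,c_k$ from Proposition \ref{linear}. Let $y=\mu(\lambda-\mu)/v$ and $Y=\sum_kc_kZ_k$. By part (b) of Theorem \ref{forms},
\begin{equation}\label{Y}
\|Y-Z_1\|_2\le C\theta m^{-1/2},\qquad m\V Y=2+O(\theta).
\end{equation}
Also $\sqrt m\,\|\sum_{k>j}c_kZ_k\|_2\le C2^{-j}$ for every $j\ge1$. By part (c), $\sqrt m\,Y$ is therefore asymptotically Gaussian.

Proposition \ref{linear} and parts (a) and (b) give
\[ \E\big[|y-y_0-Y|\one_\Omega\big]\le n^{-1/4}m^{-1/2}+C/m . \]
To treat $\Omega^c$, note that $\lambda$ lies between the smallest and the largest degree, so $|\lambda-\mu|\le K\sqrt v$. The degrees are integers and are not all equal, so $K\sqrt v\ge1/2$. Hence $|y|\le Cd$ always, and
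\[ \E\big[|y-y_0-Y|\one_{\Omega^c}\big]\le Cd\,\P(\Omega^c)+\|Y\|_2\,\P(\Omega^c)^{1/2}=o(m^{-1/2}). \]
As $Y$ is centered, we conclude that $\sqrt m\,\E|y-\E y-Y|\to0$. This proves the first assertion with $s_n=(v/\mu)\|Y\|_2$, and \eqref{mainlimit} follows when $\theta\to0$.

Finally, $r=P_1$ is bounded, so part (a) gives $\sqrt m\,\E|r-\E r-Z_1|\to0$ in the same way. The last assertion now follows from \eqref{Y}.
\end{proof}

\section{Appendix}

Call a pairing \emph{simple} if its multigraph is simple. Every simple graph with degrees $\dd$ arises from $\prod_id_i!$ pairings. So we may take $G$ to be the graph of a uniform simple pairing $M$. The following estimate is a standard application of switchings (see e.g. \cite{MW}).

\begin{lemma}\label{pairs}
Let $S$ be a set of at most $m/8$ disjoint pairs of points. Then $\P(S\subset M)$ and $\P(S\subset M^*)$ are at most $(2/m)^{|S|}$. Moreover, $\E A_{ij}\le d_id_j/(m-4\Delta^2)$.
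\end{lemma}

\begin{proof}
The claim for $M^*$ is immediate. Consider a simple pairing that contains $S$ and a further pair $\{a,b\}$. Choose an oriented pair $(a',b')$ of it, not in $S$, such that the vertex of $a'$ is neither equal nor adjacent to that of $a$, and likewise for $b'$ and $b$. There are at least $m-2|S|-4\Delta^2$ choices. Replacing the two pairs by $\{a,a'\}$ and $\{b,b'\}$ gives a simple pairing that contains $S$. Both the original pairing and the choice can be recovered from it. Hence
\[ \P(\{a,b\}\in M\mid S\subset M)\le(m-2|S|-4\Delta^2)^{-1}. \]
Both claims for $M$ follow, since $4\Delta^2\le m/4$ when $\theta_0$ is small.
\end{proof}

\subsection{The norm of the centered matrix}

We use Lemma 3.3 of Bilu and Linial \cite{BL}, in the following form. Let $X$ be a real symmetric matrix whose rows have $\ell^1$ norm at most $D$, and let $0<\alpha\le D$. Suppose that $|X_{ii}|\le\alpha$ for all $i$, and that $|\one_U^TX\one_V|\le\alpha\sqrt{|U||V|}$ for all disjoint $U,V$. Then $\|X\|$ is at most an absolute constant times $\alpha(1+\log(D/\alpha))$.

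\begin{lemma}\label{norm}
Let $B$ be $A$ or $A^*$, and let $\overline B$ be a symmetric matrix with entries in $[0,Cd/n]$. Outside an event of probability at most $n^{-10}$, the bound
\begin{equation}\label{cut}
\max_{U,V}|\one_U^T(B-\overline B)\one_V|\le Cn\sqrt d
\end{equation}
implies $\|B-\overline B\|\le C'd^{12/13}$, where $C'$ depends only on $K$ and $C$.
\end{lemma}

\begin{proof}
Let $\eta=d^{-1/12}$. Let $e(U,V)$ be the number of pairs with one point in $U$ and the other in $V$. Suppose that $|U|=|V|=s\le\eta^4n$, and put $t=\lceil\eta^2ds\rceil$. By Lemma \ref{pairs}, and since $d$ is large,
\[
\P(e(U,V)\ge t)\le\binom{\Delta s}t\Big(\frac{2\Delta s}m\Big)^t
\le\Big(\frac{2eK^2s}{\eta^2n}\Big)^t\le\Big(\frac sn\Big)^{t/4}.
\]
There are at most $(n/s)^{4s}$ choices of $U,V$, and $t\ge60s$. So with probability at least $1-n^{-10}$,
\begin{equation}\label{smallsets}
e(U,V)\le\eta^2ds\qquad\text{whenever }|U|,|V|\le s\le\eta^4n .
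\end{equation}

Assume \eqref{cut} and \eqref{smallsets}, and put $X=B-\overline B$. Its rows have $\ell^1$ norm $O(d)$, and its diagonal entries are $O(\eta^2d)$. Let $U,V$ be disjoint, with $|U|\le|V|=s$. We claim that
\[ |\one_U^TX\one_V|=O\big(\eta d\sqrt{|U|s}\big). \]
If $|U|\le\eta^2s$, this follows from the bound on the rows. Otherwise it is enough to prove the bound $O(\eta^2ds)$. For $s\le\eta^4n$, this follows from \eqref{smallsets} and the bound on the entries of $\overline B$. For $s>\eta^4n$, it follows from \eqref{cut}. The Bilu--Linial lemma now gives $\|X\|=O(d^{11/12}\log d)$.
\end{proof}

\subsection{Removal of loops and multiple edges}

The idea of passing from the configuration model to simple graphs by a few switchings comes from \cite{MW} and \cite{J2}. We need the following version.

\begin{lemma}\label{coupling}
If $d\le n^{1/100}$, then $A$ and $A^*$ can be coupled so that $\sum_{i,j}|A_{ij}-A^*_{ij}|\le8n^{1/10}$ with probability at least $1-n^{-3/4}$.
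\end{lemma}

\begin{proof}
Call a pair \emph{bad} if it is a loop or is parallel to another pair. A \emph{defect} is a loop or a couple of parallel pairs. If $M^*$ has more than $n^{1/10}$ bad pairs, then it has $j=\lceil n^{1/10}/3\rceil$ disjoint defects. By Lemma \ref{pairs}, this has probability at most $(6\Delta^2)^j/j!\le n^{-10}$.

Fix a possible set $D$ of bad pairs, with $|D|=s\le n^{1/10}$. Let $T$ be its set of points and $U$ its set of vertices. Given $D$, the pairing $M^*$ is uniform on the set $\mathcal M_D$ of pairings whose set of bad pairs is $D$.

Suppose that no pair of $M$ lies inside $T$. For each $\{a,b\}\in D$, replace the pairs $\{a,a'\},\{b,b'\}$ of $M$ by $\{a,b\},\{a',b'\}$, and call the result $\Phi(M)$. We say that $M$ is \emph{admissible} if $\Phi(M)$ is defined and belongs to $\mathcal M_D$. This holds unless an edge of $G$ joins two vertices of $U$, or the partners of two points of $T$ lie in equal or adjacent vertices outside $U$. By Lemma \ref{pairs}, the probability that $M$ is not admissible is at most
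\[
(2s\Delta)^2\frac2m+(2s)^2m\Delta\Big(\frac2m\Big)^2+(2s)^2m^2\Delta^2\Big(\frac2m\Big)^3\le\frac{Cs^2\Delta^2}m .
\]

A preimage of $M'\in\mathcal M_D$ is specified by choosing an oriented pair $(a',b')$ of $M'\setminus D$ for each pair of $D$. So there are at most $m^s$ preimages. If the $2s$ chosen vertices are distinct and at distance at least two from $U$, the preimage is simple and admissible. There are at least $(m-12s\Delta^2)^s$ such choices.

It follows that the law of $\Phi(M)$ is within $Cs^2\Delta^2/m\le Cn^{-0.79}$ of the uniform law on $\mathcal M_D$ in total variation. Take $M$ independent of $D$, and couple $\Phi(M)$ and $M^*$ optimally given $D$. When they agree, $\sum_{i,j}|A_{ij}-A^*_{ij}|\le8s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A.D. Barbour and A. R\"ollin, {\em Central limit theorems in the configuration model}, Ann. Appl. Probab. 29 (2019), 1046--1069.

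\bibitem{BHKY} R. Bauerschmidt, J. Huang, A. Knowles, and H.-T. Yau, {\em Bulk eigenvalue statistics for random regular graphs}, Ann. Probab. 45 (2017), 3626--3663.

\bibitem{Bill} P. Billingsley, {\em Probability and Measure}, 3rd ed., Wiley, New York, 1995.

\bibitem{BL} Y. Bilu and N. Linial, {\em Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica 26 (2006), 495--519.

\bibitem{CCH} A. Chakrabarty, S. Chakraborty, and R.S. Hazra, {\em Eigenvalues outside the bulk of inhomogeneous Erd\H{o}s--R\'enyi random graphs}, J. Stat. Phys. 181 (2020), 1746--1780.

\bibitem{Ch} S. Chatterjee, {\em Stein's method for concentration inequalities}, Probab. Theory Related Fields 138 (2007), 305--321.

\bibitem{CLV} F. Chung, L. Lu, and V. Vu, {\em Spectra of random graphs with given expected degrees}, Proc. Natl. Acad. Sci. USA 100 (2003), 6313--6318.

\bibitem{DGHH} P. Dionigi, D. Garlaschelli, R.S. Hazra, and F. den Hollander, {\em Largest eigenvalue of the configuration model and breaking of ensemble equivalence}, arXiv preprint, 2023.

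\bibitem{DGHHM} P. Dionigi, D. Garlaschelli, R.S. Hazra, F. den Hollander, and M. Mandjes, {\em Central limit theorem for the principal eigenvalue and eigenvector of Chung--Lu random graphs}, available at arXiv:2207.03531.

\bibitem{DGHM} P. Dionigi, D. Garlaschelli, F. den Hollander, and M. Mandjes, {\em A spectral signature of breaking of ensemble equivalence for constrained random graphs}, Electron. Commun. Probab. 26 (2021).

\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau, and J. Yin, {\em Spectral statistics of Erd\H{o}s--R\'enyi graphs I: Local semicircle law}, Ann. Probab. 41 (2013), 2279--2375.

\bibitem{FK} Z. F\"uredi and J. Koml\'os, {\em The eigenvalues of random symmetric matrices}, Combinatorica 1 (1981), 233--241.

\bibitem{HM} F. den Hollander and M. Markering, {\em Breaking of ensemble equivalence for dense random graphs under a single constraint}, available at arXiv:2107.04351.

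\bibitem{J1} S. Janson, {\em Asymptotic normality in random graphs with given vertex degrees}, Random Structures Algorithms 56 (2020), 1070--1116.

\bibitem{J2} S. Janson, {\em Random graphs with given vertex degrees and switchings}, Random Structures Algorithms 57 (2020), 3--31.

\bibitem{MW} B.D. McKay and N.C. Wormald, {\em Uniform generation of random regular graphs of moderate degree}, J. Algorithms 11 (1990), 52--67.

\bibitem{N} M.E.J. Newman, {\em Assortative mixing in networks}, Phys. Rev. Lett. 89 (2002), 208701.

\bibitem{RS} D. Renfrew and A. Soshnikov, {\em On finite rank deformations of Wigner matrices II: Delocalized perturbations}, Random Matrices Theory Appl. 2 (2013), 1250015.

\bibitem{SS} A. Sah and M. Sawhney, {\em Subgraph distributions in dense random regular graphs}, Compos. Math. 159 (2023), 2125--2148.

\end{thebibliography}
\end{document}
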